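\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ept}{\E^{\cF_t}_{\P}}
\newcommand{\eqt}{\E^{\cF_t}_{\Q}}
\newcommand{\vare}{\varepsilon}

\begin{document}

\title{Fractional smoothness under a change of measure:\\
       a proof by one submartingale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a uniformly elliptic diffusion under a measure $\Q$, let $v$ solve its
backward equation with a potential and terminal value $g$, and let $\P$ have a
Muckenhoupt density with respect to $\Q$. A theorem of Geiss and Gobet characterizes
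the decay of $\|g(X_T)-\ept g(X_T)\|_{L_p(\P)}$ by the growth of
$\|\nabla v(t,X_t)\|_{L_p(\P)}$, and also by that of $\|D^2v(t,X_t)\|_{L_p(\P)}$.
We give a short proof of the full theorem. A single submartingale of Bernstein type
controls the gradient, the Hessian and the potential together. Stochastic flows,
Malliavin weights and Duhamel's formula are not needed.
\end{abstract}

\section{Introduction}

Consider, under a measure $\Q$, a diffusion
$dX_t=\sigma(t,X_t)dB_t+b(t,X_t)dt$ in $\R^d$ up to a time $T>0$, and the function
\[ v(t,x)=\E_\Q\Big(e^{\int_t^T k(s,X_s)ds}g(X_T)\,\Big|\,X_t=x\Big), \]
where $g$ need not be continuous. Given $\P\sim\Q$ and $p\in[2,\infty)$, the
fractional smoothness of $g$ under $\P$ is read off from the decay of
\[ R(t):=\|g(X_T)-\E_\P(g(X_T)|\cF_t)\|_{L_p(\P)} \]
as $t\uparrow T$. Geiss and Gobet \cite{GG} proved that, under a Muckenhoupt condition
on $d\P/d\Q$, the three functions
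\[ R(t),\qquad (T-t)^{\frac12}\|\nabla v(t,X_t)\|_{L_p(\P)},\qquad
   (T-t)\|D^2v(t,X_t)\|_{L_p(\P)} \]
have the same decay on a Besov scale; see Theorem \ref{thm} below. Earlier results of
this kind concern one-dimensional diffusions \cite{GG04}, Brownian motion
\cite{GH,GT} and backward SDEs \cite{GM,GGG}.

Most of the work in \cite{GG} goes into bounding the two derivatives by $R$ (Lemmas 1
and 3--6 there; we always refer to the arXiv version). For the gradient, an
integration by parts formula is derived from the derivative of the flow and its
inverse. For the Hessian, the Malliavin weight estimates for $k=0$ are imported from
earlier papers. The potential is then added by Duhamel's formula, and two further
lemmas make the resulting singular integral converge. We know of no other proof in
this generality.

We replace all of this by Lemma \ref{lem:main}. It applies It\^o's formula to $|W|^r$,
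where $r\in(1,2]$,
\[ W_s=\big(\eta,\ v-Z,\ \rho_s\nabla v,\ \rho_s^2D^2v\big)(s,X_s),
   \qquad \rho_s=\vare\sqrt{S-s},\qquad t\le s\le S<T, \]
and $Z$ and $\eta$ are known at time $t$. Up to a bounded factor, $|W|^r$ is a
submartingale. Three features of $W$ matter:
\begin{itemize}
\item both derivatives are present at time $t$ and have disappeared at time $S$;
\item the loss caused by the decreasing weight of a derivative is covered by the
      quadratic variation of the preceding entry;
\item the constant entry $\eta$ absorbs the error caused by subtracting $Z$ when
      $k\ne0$, and keeps $W$ away from the origin.
\end{itemize}
As in \cite{GG}, we take classical parabolic regularity from \cite{Fr} and general
facts about Muckenhoupt weights from \cite{Ka}. They are stated in Propositions
\ref{prop:pde} and \ref{prop:weights}. Beyond these we use only standard stochastic
calculus.

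\paragraph{Origin of the ideas.}
Adding up squares of time-weighted derivatives is Bernstein's method \cite{Be}. The
closest precedents of Lemma \ref{lem:main} are the pointwise bounds
$|D^jP_tf|^r\le c\,t^{-jr/2}P_t|f|^r$ for diffusion semigroups due to Bertoldi and
Lorenzi \cite{BL}, which Angiuli and Lorenzi \cite[Section 4]{AL} extended to
time-dependent operators with a potential. In \cite{AL} they are proved for bounded
continuous $f$ by the maximum principle, gaining one derivative at a time. Our lemma is
a centered variant, proved in one step. Absorbing a drift into the second order term of
It\^o's formula for $|w|^r$ is familiar from backward SDEs \cite{BDHPS}. For the
converse implications we follow, in condensed form, the plan of \cite{GG} and
\cite{GT}: a Burkholder--Davis--Gundy inequality, and then Hardy's inequality.

\section{Setting}

\paragraph{Notation.}
The array $D^jv$ of all state derivatives of order $j$ is viewed as a vector in
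$\R^{d^j}$, so that $D^0v=v$ and $D^1v=\nabla v$. Vectors and matrices carry the
Euclidean (Hilbert--Schmidt) norm $|\cdot|$. We write $\ept$ and $\eqt$ for conditional
expectations given $\cF_t$, and $\|\cdot\|$ for the norm of $L_p(\P)$. The letter $c$
denotes finite constants that may change from line to line and never depend on the time
variables.

\paragraph{The parabolic PDE.}
With $(a_{il}):=\sigma\sigma^\top$ put
\[ \cL_0:=\partial_t+\frac12\sum_{i,l=1}^d a_{il}\,\partial_{x_i}\partial_{x_l}
          +\sum_{i=1}^d b_i\,\partial_{x_i}. \]
Our hypotheses are those of \cite{GG}:
\begin{enumerate}[(C1)]
\item On $[0,T]\times\R^d$, the coefficients $\sigma,b,k$ and their state derivatives
      up to order two are bounded and continuous, and for some $\gamma\in(0,1]$ they
      are $\gamma$-H\"older on compact sets in the parabolic metric. In addition,
      $\sigma(\cdot,x)$ is $1/2$-H\"older, uniformly in $x$.
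\item The $d\times d$ matrix $\sigma$ has a bounded inverse.
\item The function $g:\R^d\to\R$ is measurable, and
      $|g(x)|\le K_g\exp(K_g|x|^{\kappa_g})$ with $K_g\ge0$ and $0\le\kappa_g<2$.
\end{enumerate}
Let $\Gamma$ be the fundamental solution of $\cL_0+k$. Set
$v(t,x):=\int_{\R^d}\Gamma(t,x;T,\xi)g(\xi)d\xi$ for $t<T$, and $v(T,\cdot):=g$.

\begin{proposition}[{\cite[Theorem 7, p.~260; Theorem 10, p.~72]{Fr}}]
\label{prop:pde}
On $[0,T)\times\R^d$ the derivatives $D^jv$ for $j\le4$ and $\partial_tD^jv$ for
$j\le2$ exist and are continuous. Moreover, $\cL_0v=-kv$ and
\[ |D^jv(t,x)|\le c\,(T-t)^{-\frac j2}\exp(c|x|^{\kappa_g}),\qquad j=0,1,2. \]
\end{proposition}

The bound comes from the Gaussian estimates for $\Gamma$. The smoothness is interior
Schauder regularity: if the coefficients have locally H\"older state derivatives up to
order $m$, then a solution has continuous derivatives $D^jv$ for $j\le m+2$ and
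$\partial_tD^jv$ for $j\le m$. By (C1) this applies with $m=2$. (To include $t=0$,
continue the coefficients constantly to negative times.) We need no bounds on $D^3v$ or
$D^4v$.

\paragraph{The stochastic differential equation.}
The basis $(\Omega,\cF,(\cF_t)_{t\in[0,T]},\Q)$ satisfies the usual conditions,
$\cF_0$ is trivial up to null sets, $\cF=\cF_T$, and every local martingale is
continuous. It carries a $d$-dimensional Brownian motion $B$, and $X$ solves
\[ X_t=x_0+\int_0^t\sigma(s,X_s)dB_s+\int_0^tb(s,X_s)ds. \]
We abbreviate
\[ V^j_t:=D^jv(t,X_t),\qquad t\in[0,T),\quad j=0,1,2,3. \]
Because $\sigma$ and $b$ are bounded, $X^*:=\sup_t|X_t|$ has Gaussian tails under $\Q$.
Hence $\Xi:=c\exp(c(X^*)^{\kappa_g})$ has all moments under $\Q$, and for a suitable $c$
\begin{equation}\label{eq:dom}
  |V^j_t|\le(T-t)^{-\frac j2}\,\Xi\quad(j=0,1,2),\qquad
  \lim_{t\uparrow T}V^0_t=g(X_T)\quad\text{a.s.}
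\end{equation}
The limit holds since, by the Feynman--Kac formula, $e^{\int_0^tk(s,X_s)ds}V^0_t$ is
the continuous martingale $\eqt\big(e^{\int_0^Tk(s,X_s)ds}g(X_T)\big)$.

\paragraph{Conditions on the equivalent measure.}
The second measure is given as follows.
\begin{enumerate}
\item[(P)] $d\P=\lambda_Td\Q$, where $\lambda=\exp(Y-\frac12\langle Y\rangle)$,
      $Y_0=0$, and both $Y$ and $\lambda$ are $\Q$-martingales.
\end{enumerate}
For $\alpha\in(1,\infty)$, the Muckenhoupt condition $\lambda_T\in A_\alpha(\Q)$ means
that
\[ \E_\Q\Big((\lambda_\tau/\lambda_T)^{\frac1{\alpha-1}}\,\Big|\,\cF_\tau\Big)\le c
   \quad\text{a.s.} \]
with one constant $c$ for all stopping times $\tau\le T$.

\begin{proposition}[{\cite[Theorems 2.4, 3.4 and 3.19]{Ka}}]\label{prop:weights}
Suppose {\rm(P)} holds and $\lambda_T\in A_\alpha(\Q)$ for some $\alpha\in(1,\infty)$.
Then $\lambda_T\in L_\beta(\Q)$ for some $\beta>1$. For each $p\in(0,\infty)$ there is
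a $c$ such that every $\Q$-martingale $N$ starting at zero satisfies
\[ \|N_T\|_{L_p(\P)}\le c\,\|\langle N\rangle_T^{1/2}\|_{L_p(\P)}. \]
\end{proposition}

In particular, H\"older's inequality shows that $\Xi$ has all moments under $\P$ too.

\paragraph{An inequality.}
Let $1<\alpha<p$, $\lambda_T\in A_\alpha(\Q)$ and $1<r\le p/\alpha$. For a random
variable $U\ge0$, the conditional H\"older inequality and Bayes' rule give
\[ \eqt U^r
   \le\Big(\eqt\big[U^{r\alpha}\lambda_T/\lambda_t\big]\Big)^{\frac1\alpha}
      \Big(\eqt(\lambda_t/\lambda_T)^{\frac1{\alpha-1}}\Big)^{\frac{\alpha-1}\alpha}
   \le c\,\big(\ept U^{r\alpha}\big)^{\frac1\alpha}. \]
By Jensen's inequality we arrive at the standard estimate (compare \cite[Lemma 2]{GG})
\begin{equation}\label{eq:change}
  \big(\eqt U^r\big)^{\frac1r}\le c\,\big(\ept U^p\big)^{\frac1p}\quad\text{a.s.}
\end{equation}
The case $t=0$ shows that $L_p(\P)\subseteq L_r(\Q)$.

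\section{The result}

Let $\Phi_q$ denote the norm of $L_q\big([0,T),\frac{dt}{T-t}\big)$.

\begin{theorem}[Geiss and Gobet \cite{GG}]\label{thm}
Suppose that {\rm(C1)--(C3)} and {\rm(P)} hold, that $2\le p<\infty$, and that
$\lambda_T\in A_\alpha(\Q)$ for some $\alpha\in(1,p)$. If $0<\theta<1$ and
$2\le q\le\infty$, then each of the following conditions implies the other two:
\begin{enumerate}
\item[{\rm(i$_\theta$)}]
  $\Phi_q\big((T-t)^{-\frac\theta2}\|g(X_T)-\ept g(X_T)\|_{L_p(\P)}\big)<\infty$,
\item[{\rm(ii$_\theta$)}]
  $\Phi_q\big((T-t)^{\frac{1-\theta}2}\|\nabla v(t,X_t)\|_{L_p(\P)}\big)<\infty$,
\item[{\rm(iii$_\theta$)}]
  $\Phi_q\big((T-t)^{\frac{2-\theta}2}\|D^2v(t,X_t)\|_{L_p(\P)}\big)<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(1)]
\item The journal version of \cite{GG} assumes $\lambda_T\in A_p(\Q)$. This case is
      covered, because $A_p(\Q)$ implies $A_\alpha(\Q)$ for some $\alpha\in(1,p)$ by
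      \cite[Corollary 3.3]{Ka}.
\item Steps (a) and (c) of Section \ref{sec:proof} remain valid for $\theta=1$ and
      $q=\infty$. They give
      (i$_1$)$\,\Leftrightarrow\,$(ii$_1$)$\,\Rightarrow\,$(iii$_1$), the endpoint
      statement also noted in \cite{GG}.
\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{thm}}

\subsection{Preliminaries}

From now on the equation is used only through the next lemma.

\begin{lemma}\label{lem:ito}
There is a constant $C\ge1$ such that, for $j=0,1,2$, one has
$dV^j_s=\varphi^j_s\,ds+\psi^j_s\,dB_s$ on $[0,T)$ with continuous adapted processes
$\varphi^j,\psi^j$ satisfying
\[ |\varphi^j|\le C\sum_{l=0}^{j+1}|V^l|\qquad\text{and}\qquad
   C^{-1}|V^{j+1}|\le|\psi^j|\le C|V^{j+1}|. \]
\end{lemma}

\begin{proof}
It\^o's formula applies by Proposition \ref{prop:pde} and gives
$\varphi^j_s=(\cL_0D^jv)(s,X_s)$ and $\psi^j_s=((\nabla D^jv)\sigma)(s,X_s)$. The
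estimates for $\psi^j$ hold because $\sigma$ and $\sigma^{-1}$ are bounded. Now
differentiate $\cL_0v=-kv$ in the state variable $j$ times. On the left, the terms in
which no derivative falls on a coefficient form $\cL_0D^jv$. Every other term, on
either side, is the product of a derivative of $v$ of order at most $j+1$ and a
derivative of $a_{il}$, $b_i$ or $k$ of order at most two. The latter are bounded by
(C1).
\end{proof}

\begin{lemma}\label{lem:main}
Let $r\in(1,2]$, $t\in[0,T)$, and let $Z\in L_r(\Q)$ be $\cF_t$-measurable. Put
$\eta:=(T-t)(1+|Z|)$. Then, with a constant $c$ depending only on $(r,C,T)$,
\[ (T-t)^{\frac j2}|V^j_t|\le c\,\Big(\eqt\big(|g(X_T)-Z|+\eta\big)^r\Big)^{\frac1r}
   \quad\text{a.s. for } j=1,2. \]
\end{lemma}

\begin{proof}
Fix $S\in(t,T)$ and define $\vare>0$ by $\vare^2:=\min\{\frac1T,\frac{r-1}{4C^2}\}$.
On $[t,S]$ let $\rho_s:=\vare\sqrt{S-s}\le1$ and
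\[ W:=\big(\eta,\ V^0-Z,\ \rho V^1,\ \rho^2V^2\big),\qquad
   G:=\big(|V^1|^2+\rho^2|V^2|^2+\rho^4|V^3|^2\big)^{\frac12}. \]
Since $\rho$ is absolutely continuous, $dW=(\varphi+\chi)\,ds+\psi\,dB$ with
\begin{gather*}
  \varphi:=(0,\varphi^0,\rho\varphi^1,\rho^2\varphi^2),\qquad
  \psi:=(0,\psi^0,\rho\psi^1,\rho^2\psi^2),\\
  \chi:=(0,0,\rho'V^1,2\rho\rho'V^2).
\end{gather*}
We have $\rho^j|V^l|\le G$ for $1\le l\le j+1\le 3$, and $\rho\rho'=-\vare^2/2$.
Together with Lemma \ref{lem:ito} this gives
\[ |\psi|\ge G/C,\qquad |\varphi|\le6C\,(|V^0|+G),\qquad
   \langle W,\chi\rangle\ge-\vare^2G^2. \]
The first two entries of $W$ show that
$|V^0|\le|V^0-Z|+|Z|\le\frac{1+T}{T-t}|W|$. Using also
$6C|W|G\le\vare^2G^2+9C^2\vare^{-2}|W|^2$, we obtain
\begin{equation}\label{eq:drift}
  \langle W,\varphi+\chi\rangle+\frac{r-1}2|\psi|^2
  \ge\Big(\frac{r-1}{2C^2}-2\vare^2\Big)G^2-\frac{\Lambda|W|^2}{T-t}
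  \ge-\frac{\Lambda|W|^2}{T-t},
\end{equation}
where $\Lambda:=6C(1+T)+9C^2T\vare^{-2}$.

At $w\ne0$ the Hessian of $|w|^r$ is
\[ r|w|^{r-2}\Big(I-(2-r)\frac{ww^\top}{|w|^2}\Big)\ \ge\ r(r-1)|w|^{r-2}I. \]
As $|W|\ge T-t>0$, It\^o's formula applies to $|W|^r$. Its drift is at least
$r|W|^{r-2}$ times the left side of \eqref{eq:drift}, hence at least
$-\frac{r\Lambda}{T-t}|W|^r$. Therefore
\[ \exp\Big(r\Lambda\frac{s-t}{T-t}\Big)|W_s|^r,\qquad s\in[t,S], \]
is a local $\Q$-submartingale. Its supremum is integrable by \eqref{eq:dom}, so it is a
submartingale. Because $\rho_S=0$, it follows that, for $j=1,2$,
\[ \vare^j(S-t)^{\frac j2}|V^j_t|\le|W_t|
   \le e^\Lambda\big(\eqt|W_S|^r\big)^{\frac1r}
   \le e^\Lambda\Big(\eqt\big(|V^0_S-Z|+\eta\big)^r\Big)^{\frac1r}. \]
Let $S\uparrow T$ along a sequence, using \eqref{eq:dom} and dominated convergence.
\end{proof}

The last lemma is Hardy's inequality, with its usual proof.

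\begin{lemma}\label{lem:hardy}
Let $q\in[2,\infty]$ and $\nu\ne0$. Put $I_t:=(0,t)$ if $\nu>0$ and $I_t:=(t,T)$ if
$\nu<0$. Every measurable $h:[0,T)\to[0,\infty)$ satisfies
\[ \Phi_q\bigg((T-t)^{\frac\nu2}\Big(\int_{I_t}h(u)^2du\Big)^{\frac12}\bigg)
   \le|\nu|^{-\frac12}\,\Phi_q\Big((T-t)^{\frac{\nu+1}2}h(t)\Big). \]
\end{lemma}

\begin{proof}
With $F(u):=(T-u)^{\nu+1}h(u)^2$ we have
\[ (T-t)^\nu\int_{I_t}h(u)^2du
   =\int_{I_t}\Big(\frac{T-t}{T-u}\Big)^\nu F(u)\,\frac{du}{T-u}. \]
In the variable $y=-\log(T-t)$, the measure $dt/(T-t)$ becomes Lebesgue measure. The
right side becomes the convolution of $F$, extended by zero, with the kernel
$e^{-\nu y}\mathbf 1_{\{\nu y>0\}}$. This kernel has integral $1/|\nu|$, so the
convolution has norm at most $1/|\nu|$ on $L_{q/2}(\R)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}\label{sec:proof}

Recall that $R(t)=\|g(X_T)-\ept g(X_T)\|$, and put $n_j(t):=\sum_{l=0}^j\|V^l_t\|$ for
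$j=1,2$. By \eqref{eq:dom}, the functions $R(t)$ and $\|V^0_t\|$ are bounded. We use
freely that $\Phi_q((T-t)^\delta)<\infty$ for all $\delta>0$.

\medskip\noindent
(a) \emph{{\rm(i$_\theta$)} implies {\rm(ii$_\theta$)} and {\rm(iii$_\theta$)}.}
Take $r:=\min\{2,p/\alpha\}$ and $Z:=\ept g(X_T)$. Then $\|Z\|\le\|g(X_T)\|$, and in
particular $Z\in L_r(\Q)$. Lemma \ref{lem:main} and \eqref{eq:change} yield
\begin{equation}\label{eq:upper}
  (T-t)^{\frac j2}\|V^j_t\|\le c\,\big(R(t)+T-t\big),\qquad j=1,2.
\end{equation}
Multiply by $(T-t)^{-\theta/2}$ and apply $\Phi_q$. Note that \eqref{eq:upper} itself
holds without assuming (i$_\theta$).

\medskip\noindent
(b) \emph{Increments.}
For $j=0,1$ and $0\le s\le t<T$, the integral $\int\psi^jdB$ is a $\Q$-martingale on
$[s,t]$ by Lemma \ref{lem:ito} and \eqref{eq:dom}. Proposition \ref{prop:weights},
applied to each coordinate, gives the first inequality in
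\begin{equation}\label{eq:incr}
\begin{split}
  \|V^j_t-V^j_s\|
  &\le\int_s^t\|\varphi^j_u\|\,du
     +c\,\Big\|\Big(\int_s^t|\psi^j_u|^2du\Big)^{\frac12}\Big\|\\
  &\le c\,\Big(\int_s^tn_{j+1}(u)^2du\Big)^{\frac12}.
\end{split}
\end{equation}
The second follows from Lemma \ref{lem:ito}, the Cauchy--Schwarz inequality and
Minkowski's inequality in $L_{p/2}(\P)$.

\medskip\noindent
(c) \emph{{\rm(ii$_\theta$)} implies {\rm(i$_\theta$)}.}
As $\|V^0_t\|$ is bounded, (ii$_\theta$) gives
$\Phi_q\big((T-t)^{(1-\theta)/2}n_1(t)\big)<\infty$. In \eqref{eq:incr} take $j=0$ and
let the upper endpoint tend to $T$, using \eqref{eq:dom}. Since $V^0_t$ is
$\cF_t$-measurable, we get
\[ R(t)\le2\,\|g(X_T)-V^0_t\|\le c\,\Big(\int_t^Tn_1(u)^2du\Big)^{\frac12}. \]
Lemma \ref{lem:hardy} with $\nu=-\theta$ gives (i$_\theta$).

\medskip\noindent
(d) \emph{{\rm(iii$_\theta$)} implies {\rm(ii$_\theta$)}.}
As $R(t)$ and $\|V^0_t\|$ are bounded, \eqref{eq:upper} with $j=1$ shows that
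$n_2(t)\le c\,(T-t)^{-1/2}+\|V^2_t\|$. Since $\theta<1$, condition (iii$_\theta$)
therefore gives $\Phi_q\big((T-t)^{(2-\theta)/2}n_2(t)\big)<\infty$. By
\eqref{eq:incr} with $j=1$,
\[ \|V^1_t\|\le|\nabla v(0,x_0)|+c\,\Big(\int_0^tn_2(u)^2du\Big)^{\frac12}, \]
and Lemma \ref{lem:hardy} with $\nu=1-\theta$ gives (ii$_\theta$). \qed

\end{document}
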